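\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Two-Hop Interference Networks:\\ The Limits of Linear Relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-hop interference networks with constant channel gains in which each relay applies a linear map to a block of received symbols. Issa, Fong, and Avestimehr found that two real single-antenna users have $4/3$ degrees of freedom (DoF) in total under this restriction, and asked about $K$ users and $K$ relays. We answer this question to within half a degree of freedom for real gains. For every $K$ and almost all gains, the linear sum-DoF lies between $K/2$ and $(K+1)/2$, and the upper bound is attained for $K=3$. Hence linear relays asymptotically deliver only half of the $K$ DoF available with unrestricted relays. For two users with $M$ antennas at each node, we determine the whole linear DoF region. The sum-DoF is $2M-\frac{2M}{4M-1}$ for real gains and $2M-\frac{2M}{8M-1}$ for complex gains. These exceed the values $2M-2/3$ (when $M\ge2$) and $2M-1/3$ that are optimal for relays acting on one time slot at a time. In particular, the complex single-antenna network has linear sum-DoF $12/7$ rather than $5/3$.
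\end{abstract}

\section{Introduction}

A layer of relays can remove the cost of interference at high signal-to-noise ratio. A fully connected single-hop interference channel (IC) with $K$ users has at most $K/2$ degrees of freedom (DoF)~\cite{HN}. If $K$ relays are placed between the sources and the destinations, the resulting $K\times K\times K$ network has $K$ DoF for almost all channel gains. This was shown in~\cite{Gou} for $K=2$ and in~\cite{SA} for every $K$. When the gains are constant, both schemes need non-linear processing at the relays.

Issa, Fong, and Avestimehr~\cite{IFA} asked how much of this benefit survives if the relays are linear, while the sources and destinations remain unrestricted. For two single-antenna users and real gains, they proved that the sum-DoF is $4/3$, whatever the length of the blocks on which the relays operate. For two users with $M$ antennas per node they obtained $2M-2/3$ for real gains and $2M-1/3$ for complex gains, but there the relays may only combine symbols received in the same time slot. They closed by asking about $K\times K\times K$ networks, for which they recorded a lower bound of order $\sqrt K$ based on~\cite{RW}. We address both the $K$-user problem and the multi-antenna problem with arbitrary block length.

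Our first result is that the real $K\times K\times K$ network has linear sum-DoF at most $(K+1)/2$ for almost all gains. Real interference alignment~\cite{Motahari} achieves $K/2$ even when the relays merely amplify. So no design of the relaying matrices, however long the blocks, adds more than half a degree of freedom in total. We know of no earlier converse for $K\ge3$ beyond the cut-set bound $K$. The single-hop bound does not apply, because the relays can make the end-to-end interference links singular.

The core of the converse is an inequality for subspaces. Roughly, it says that the interference at the destinations occupies almost as large a fraction of the space as the signals do at the sources. We prove it by using field automorphisms of $\C$ to move a generic channel towards one whose hops are complex Hadamard matrices. After a rescaling of the relaying matrices, the inequality at that channel is a short computation with Frobenius norms. We then transfer the inequality from subspaces to the entropies of arbitrary codes.

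Our second result is the linear DoF region of the two-hop IC with $M$ antennas at each node. As in~\cite{IFA}, the relays shape the interference links by solving a Sylvester equation. We solve it over a block of $4M-1$ slots, in such a way that each user gives up only $M$ dimensions per block. The direct links then reduce to Cauchy matrices. For the converse, we write each direct link in terms of the interference links using a number of terms that depends on $M$ but not on the block length.

Finally, we turn to complex gains. The two-user region is again determined exactly. For $K$ users we obtain the bound $(K+1)/2$ for complex-linear relays, and the weaker bound $(3K+1)/4$ for relays that treat real and imaginary parts separately.

\textbf{Other Related Works.}
Conditions under which a rank-deficient single-hop IC is limited to half of its interference-free DoF are given in~\cite{YSJ}. Our use of quantized entropies follows the information-dimension approach of~\cite{WSV}. The principle that subspace inequalities govern entropy inequalities comes from Brascamp--Lieb theory~\cite{BCCT}; see~\cite{AJN} for independent inputs, and~\cite{Sun} for a recent converse based on balanced subspace configurations. We also use Harder--Narasimhan filtrations~\cite{Reineke}, operator scaling~\cite{King,Gurvits,GGOW}, and the classical link between Sylvester equations and Cauchy matrices~\cite{KS}.

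Section~\ref{sec:model} gives the model and the results. Sections~\ref{sec:K}, \ref{sec:mimo}, and~\ref{sec:complex} treat $K$ users, multiple antennas, and complex gains, respectively. Section~\ref{sec:conc} lists what remains open.

\section{Network Model \& Statement of Main Results}\label{sec:model}

There are $K$ sources, $K$ relays, and $K$ destinations, each with $M$ antennas. The channel from source $j$ to relay $k$ is $F_{kj}\in\R^{M\times M}$, and the channel from relay $k$ to destination $i$ is $H_{ik}\in\R^{M\times M}$. For $M=1$ we write $f_{kj}$ and $h_{ik}$. The gains are constant and known to all nodes. In each time slot, relay $k$ and destination $i$ receive
\[
Y_k^{\rm r}=\sum_j F_{kj}X_j+Z_k^{\rm r}
\qquad\text{and}\qquad
Y_i^{\rm d}=\sum_k H_{ik}X_k^{\rm r}+Z_i ,
\]
where $X_j$ and $X_k^{\rm r}$ are sent by source $j$ and relay $k$, and all noise entries are independent $\mathcal N(0,1)$. Source $i$ has a uniform message for destination $i$, and the messages are independent. Every source codeword has power at most $P$ per slot, and every relay has expected power at most $P$ per slot. Our converses do not use the relay power constraint. Encoders and decoders are arbitrary.

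\begin{Definition}\label{def:lin}
Let $\ell\ge1$ and let $\mathcal U\subset\R$ be finite. A code is \emph{$\ell$-linear on $\mathcal U$} if time is divided into blocks of $\ell$ slots and, in each block, relay $k$ multiplies the $M\ell$ symbols of the preceding block by a matrix $A_k\in\mathcal U^{M\ell\times M\ell}$ and sends the result. The tuple $(A_1,\dots,A_K)$ is called a \emph{kernel}. It is fixed in advance, but may change from block to block.
\end{Definition}

\begin{Definition}\label{def:dof}
A tuple $(d_1,\dots,d_K)$ is \emph{achievable} if, for some $\ell$ and $\mathcal U$ and along some sequence $P\to\infty$, codes that are $\ell$-linear on $\mathcal U$ attain rates $R_i=(d_i+o(1))\frac12\log_2P$ with vanishing error probability. The \emph{linear DoF region} is the closure of the set of achievable tuples. The \emph{linear sum-DoF} $\mathcal D$ is the maximum of $\sum_id_i$ over this region.
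\end{Definition}

For $K=2$, the cases $M=1$ and $\ell=1$ of Definition~\ref{def:lin} are Definitions~3 and~6 of~\cite{IFA}. The schemes below work along every sequence of powers. Our first result concerns single-antenna nodes.

\begin{Theorem}\label{thm:K}
Let $K\ge2$ and $M=1$. For almost all real channel gains,
\[
\frac K2\le\mathcal D\le\frac{K+1}{2},
\]
and $\mathcal D=2$ when $K=3$. The upper bound holds whenever the $2K^2$ gains are algebraically independent over $\mathbb Q$.
\end{Theorem}

\begin{Remark}
The new part is the upper bound. The lower bound follows directly from~\cite{Motahari}. It uses non-linear codes at the sources and destinations, as the model of~\cite{IFA} permits.
\end{Remark}

Our second result concerns two users with multiple antennas.

\begin{Theorem}\label{thm:mimo}
Let $K=2$ and $M\ge1$. For almost all real channel gains, the linear DoF region is the set of $(d_1,d_2)\in[0,M]^2$ such that
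\begin{equation}\label{eq:region}
\frac{d_1}{2M}+\frac{d_2}{2M-1}\le1,\qquad
\frac{d_1}{2M-1}+\frac{d_2}{2M}\le1 .
\end{equation}
In particular, $\mathcal D=2M-\frac{2M}{4M-1}$, and blocks of length $4M-1$ attain this value.
\end{Theorem}

For complex gains, rates are normalized by $\log_2P$. Following~\cite[Definition~9]{IFA}, a relay may apply any real matrix to the real and imaginary parts of its received symbols. We call a relay \emph{complex-linear} if its map is linear over $\C$.

\begin{Corollary}\label{cor:complex}
Let $K=2$. For almost all complex channel gains, the linear DoF region is the set of $(d_1,d_2)\in[0,M]^2$ that satisfy \eqref{eq:region} with $2M-1$ replaced by $2M-\frac12$. In particular, $\mathcal D=2M-\frac{2M}{8M-1}$, which is $12/7$ for $M=1$.
\end{Corollary}

\begin{Remark}
There is no conflict with the values $2M-2/3$ and $2M-1/3$ of~\cite{IFA}, whose converses assume $\ell=1$. The real single-antenna network is the only one of these two-user networks whose sum-DoF does not increase with longer blocks.
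\end{Remark}

\begin{Theorem}\label{thm:Kcomplex}
Let $K\ge3$ and $M=1$. For almost all complex channel gains, $\mathcal D\le(3K+1)/4$. With complex-linear relays, the sum-DoF is at most $(K+1)/2$.
\end{Theorem}

Throughout, a channel matrix applied to a block acts on each slot separately. A kernel then creates the end-to-end link
\begin{equation}\label{eq:G}
G_{ij}=\sum_kH_{ik}A_kF_{kj}
\end{equation}
from source $j$ to destination $i$. Any fixed kernel meets the relay power constraint for all $P\ge1$ once it is multiplied by a small constant, and the noise it forwards does not grow with $P$. We therefore ignore relay power in the achievability proofs.

\section{The $K\times K\times K$ Network with Single-Antenna Nodes}\label{sec:K}

\subsection{Achievability Proof of Theorem~\ref{thm:K}}

Take $\ell=1$ and $A_k=1$ for all $k$. The network becomes a single-hop Gaussian IC with matrix $HF$, where $H=(h_{ik})$ and $F=(f_{kj})$. By~\cite{Motahari}, a constant real $K$-user IC has $K/2$ sum-DoF for almost every channel matrix. The map $H\mapsto HF$ is a linear bijection when $F$ is invertible. Hence $\mathcal D\ge K/2$ for almost all $(F,H)$.

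For $K=3$, silence the third source and neutralize the interference between the other two, as in~\cite{RW}. Let $c_{ij}=(h_{ik}f_{kj})_{k=1}^3$, and choose a non-zero $(A_1,A_2,A_3)\in\R^3$ orthogonal to $c_{12}$ and $c_{21}$. Then $G_{12}=G_{21}=0$. For $i=1,2$ we have $G_{ii}\ne0$ provided that $\det[c_{ii}\ c_{12}\ c_{21}]\ne0$. This determinant is a non-zero polynomial in the gains: if each of the three links is routed through its own relay, the matrix is the identity. Hence $\mathcal D\ge2$ for almost all gains.

\subsection{Converse Proof of Theorem~\ref{thm:K}}\label{sec:Kconv}

For $K=2$, algebraically independent gains satisfy the hypotheses of~\cite[Theorem~1]{IFA}, so $\mathcal D=4/3$. We assume $K\ge3$ from now on.

We first remove the noise and the time variation. This step is stated for all $K$ and $M$, since we use it again in Section~\ref{sec:mimo}. Regard the inputs $X_1,\dots,X_K\in\R^{M\ell}$ of one block as variables. A \emph{signal} is a vector-valued linear function of them, and a list of signals is again a signal. An \emph{entropy function} assigns a number $h(S)\ge0$ to each signal $S$ so that, with $h(S|T)=h(S,T)-h(T)$,
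\begin{itemize}
\item[] (E1) $h(S)\le\rank S$, and $h(S)\le h(T)$ whenever $S$ is a linear function of $T$;
\item[] (E2) $h(S|T,T')\le h(S|T)$;
\item[] (E3) $h(S,T)=h(S)+h(T)$ whenever $S$ and $T$ involve disjoint sets of sources.
\end{itemize}
The interference and the noiseless output at destination $i$ are the signals
\[
S_i=\sum_{j\ne i}G_{ij}X_j,\qquad Y_i=G_{ii}X_i+S_i .
\]
The following lemma is proved in Appendix~\ref{app:entropy}.

\begin{Lemma}\label{lem:entropy}
If $(d_1,\dots,d_K)$ is achievable and $\epsilon>0$, then there are a block length $\ell$, a single kernel, and an entropy function $h$ such that
\[
(1-\epsilon)\,\ell d_i\le\delta_i\triangleq h(Y_i)-h(S_i)\qquad\text{for all }i.
\]
\end{Lemma}

It therefore suffices to prove $\sum_i\delta_i\le(K+1)\ell/2$ for every kernel and every entropy function. We do so by splitting the kernel into pieces.

\begin{Definition}
Let $A_1,\dots,A_K$ be $n\times m$ matrices. A pair $(V,W)$ of input and output subspaces is \emph{invariant} if $A_kV\subseteq W$ for all $k$. When $m,n\ge1$, the tuple is \emph{semistable} if every invariant pair satisfies
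\begin{equation}\label{eq:ss}
\frac{\dim V}{m}\le\frac{\dim W}{n}.
\end{equation}
\end{Definition}

The next lemma is a form of the Harder--Narasimhan filtration. A proof is given in Appendix~\ref{app:HN}.

\begin{Lemma}\label{lem:HN}
After invertible changes of the input and output coordinates, the matrices $A_1,\dots,A_K$ are simultaneously block upper triangular, with diagonal blocks of sizes $n_a\times m_a$ for $a=1,\dots,r$. Here $m_a+n_a>0$, the ratios $\theta_a=m_a/(m_a+n_a)$ are non-increasing in $a$, and the $a$-th diagonal blocks form a semistable tuple whenever $m_an_a>0$.
\end{Lemma}

Since $G_{ij}=\sum_kh_{ik}f_{kj}A_k$, the same coordinates make every $G_{ij}$ block upper triangular. Write $X_j^a$ for the $a$-th part of $X_j$ and $X_j^{>a}$ for the list of later parts, and likewise for $S_i$ and $Y_i$. Define
\[
x_{ja}=h(X_j^a|X_j^{>a}),\qquad y_{ia}=h(S_i^a|S_i^{>a}).
\]
The converse follows from two bounds on these quantities.

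\begin{Lemma}\label{lem:main}
For every $i$ and every $b\in\{0,\dots,r\}$,
\begin{equation*}
\delta_i\le\sum_{a\le b}(n_a-y_{ia})+\sum_{a>b}x_{ia}. \tag*{Bound (i)}
\end{equation*}
If the gains are algebraically independent, then for every $a$ with $m_an_a>0$,
\begin{equation*}
\frac1{m_a}\sum_jx_{ja}\le\frac1{n_a}\sum_iy_{ia}+1. \tag*{Bound (ii)}
\end{equation*}
\end{Lemma}

Let us first deduce the theorem. Set $\theta_0=1$ and $\theta_{r+1}=0$. Average Bound (i) over $b$ with the weights $\theta_b-\theta_{b+1}$, which are non-negative and sum to one. This gives
\[
\delta_i\le\sum_a\big[\theta_a(n_a-y_{ia})+(1-\theta_a)x_{ia}\big].
\]
The terms with $m_an_a=0$ vanish. Summing over $i$, we obtain
\begin{align}
\sum_i\delta_i&\le\sum_{a:\,m_an_a>0}\frac{m_an_a}{m_a+n_a}\Big(K-\frac1{n_a}\sum_iy_{ia}+\frac1{m_a}\sum_ix_{ia}\Big)\notag\\
&\stackrel{\text{(a)}}{\le}(K+1)\sum_a\frac{m_a+n_a}{4}\stackrel{\text{(b)}}{=}\frac{(K+1)\ell}{2},\label{eq:final}
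\end{align}
where (a) uses Bound (ii) and $4m_an_a\le(m_a+n_a)^2$, and (b) uses $\sum_am_a=\sum_an_a=\ell$. It remains to prove Lemma~\ref{lem:main}.

\medskip
\subsubsection{Proof for Bound (i)}
By triangularity, $Y_i^{>b}$ is a linear function of $(X_i^{>b},S_i^{>b})$. So (E1) and (E2) give
\[
h(Y_i)\le\sum_{a\le b}n_a+h(X_i^{>b})+h(S_i^{>b}).
\]
By the chain rule, $h(X_i^{>b})=\sum_{a>b}x_{ia}$ and $h(S_i)=h(S_i^{>b})+\sum_{a\le b}y_{ia}$. Subtracting $h(S_i)$ gives the bound.

\medskip
\subsubsection{A subspace inequality}
We first prove the analogue of Bound (ii) for subspaces. This is where algebraic independence is used.

\begin{Lemma}\label{lem:sub}
Let $K\ge3$ and let the gains be algebraically independent. Let $(A_k)$ be a semistable tuple of real $n\times m$ matrices, and put $G_{ij}=\sum_kh_{ik}f_{kj}A_k$. If subspaces $V_j\subseteq\R^m$ and $W_i\subseteq\R^n$ satisfy $G_{ij}V_j\subseteq W_i$ for all $i\ne j$, then
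\begin{equation}\label{eq:sub}
\frac1m\sum_j\dim V_j\le\frac1n\sum_i\dim W_i+1 .
\end{equation}
\end{Lemma}

We need two propositions. The first is the operator scaling theorem~\cite{Gurvits},~\cite[Section~3]{GGOW}. Its second part is King's theorem~\cite{King} for a bipartite quiver, and is used only for Theorem~\ref{thm:Kcomplex}.

\begin{Proposition}\label{prop:scale}
Let $(A_k)$ be a tuple of complex $n\times m$ matrices that is semistable over $\C$. For every $\epsilon>0$ there are invertible $L$ and $L'$ such that the matrices $\tilde A_k=LA_kL'$ satisfy
\[
\Big\|\sum_k\tilde A_k^*\tilde A_k-\frac1mI\Big\|\le\epsilon,\qquad
\Big\|\sum_k\tilde A_k\tilde A_k^*-\frac1nI\Big\|\le\epsilon .
\]
More generally, partition the input and the output coordinates into groups, and assume \eqref{eq:ss} only for invariant pairs that are direct sums of subspaces of the groups. Then there are block diagonal $L$ and $L'$ for which the same estimates hold for the diagonal blocks of the two sums.
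\end{Proposition}

A \emph{complex Hadamard matrix} is a square matrix with entries of modulus one and orthogonal columns. The second proposition is proved in Appendix~\ref{app:had}.

\begin{Proposition}\label{prop:had}
For every $K\ne2$ there are two $K\times K$ complex Hadamard matrices whose entrywise product is also a complex Hadamard matrix.
\end{Proposition}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sub}]
\emph{Step 1: passing to $\C$.}
Suppose a complex invariant pair $(V,W)$ violates \eqref{eq:ss}. The pairs $(V+\bar V,W+\bar W)$ and $(V\cap\bar V,W\cap\bar W)$ are invariant, and their dimensions add up to twice those of $(V,W)$. So one of them violates \eqref{eq:ss}. Both are complexifications of real pairs, which is a contradiction. Thus $(A_k)$ is semistable over $\C$. We replace each $V_j$ and $W_i$ by its complexification.

\emph{Step 2: moving the gains.}
By Proposition~\ref{prop:had}, there are complex gains $(f^\circ,h^\circ)$ for which the three matrices
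\begin{equation}\label{eq:three}
(h^\circ_{ik})_{i,k},\qquad(f^\circ_{kj})_{j,k},\qquad(h^\circ_{ik}f^\circ_{ki})_{i,k}
\end{equation}
are complex Hadamard. Algebraically independent tuples are dense in $\C^{2K^2}$, because each successive coordinate only has to avoid a countable set. Choose such tuples $(f^{(\nu)},h^{(\nu)})$ converging to $(f^\circ,h^\circ)$.

For each $\nu$, some field automorphism of $\C$ maps $(f,h)$ to $(f^{(\nu)},h^{(\nu)})$. Indeed, both tuples extend to transcendence bases of $\C$ over $\mathbb Q$, and a bijection between two such bases extends to an automorphism. Apply this automorphism entrywise to the matrices $A_k$ and to the vectors of $V_j$ and $W_i$. This preserves dimensions, inclusions, and semistability. So the hypotheses of the lemma hold over $\C$ at the gains $(f^{(\nu)},h^{(\nu)})$, with subspaces of the original dimensions.

\emph{Step 3: taking a limit.}
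For each $\nu$, rescale the new tuple by Proposition~\ref{prop:scale} with $\epsilon=1/\nu$, and replace $V_j$ and $W_i$ by $(L')^{-1}V_j$ and $LW_i$. Let $\Pi_i$ and $\Pi'_j$ be the orthogonal projections onto $W_i^\perp$ and $V_j$. The rescaled matrices and the projections are bounded, so they converge along a subsequence. We keep the same symbols for the limits and put $G_{ij}=\sum_kh^\circ_{ik}f^\circ_{kj}A_k$. The limits satisfy
\[
\Omega\triangleq\sum_kA_k^*A_k=\frac1mI,\qquad
\Omega'\triangleq\sum_kA_kA_k^*=\frac1nI,\qquad
\Pi_iG_{ij}\Pi'_j=0\quad(i\ne j).
\]
Also $\tr\Pi_i=n-\dim W_i$ and $\tr\Pi'_j=\dim V_j$.

\emph{Step 4: comparing norms.}
Since the three matrices in \eqref{eq:three} are complex Hadamard, we have, respectively,
\[
\sum_iG_{ij}^*G_{ij}=K\Omega,\qquad
\sum_jG_{ij}G_{ij}^*=K\Omega',\qquad
\sum_i\|G_{ii}\|_F^2=K\tr\Omega=K .
\]
In particular, $\sum_{i,j}\|G_{ij}\|_F^2=K^2$. Splitting a matrix $G$ into four blocks shows that any orthogonal projections $\Pi$ and $\Pi'$ satisfy
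\[
\|\Pi G\|_F^2+\|G\Pi'\|_F^2\le\|G\|_F^2+\|\Pi G\Pi'\|_F^2 .
\]
Apply this to $(\Pi_i,G_{ij},\Pi'_j)$ and sum over all $i$ and $j$. The last term is zero for $i\ne j$, and is at most $\|G_{ii}\|_F^2$ for $i=j$. Dividing by $K$, we get
\begin{equation}\label{eq:trace}
\sum_i\tr(\Pi_i\Omega')+\sum_j\tr(\Pi'_j\Omega)\le K+1 .
\end{equation}
The left side equals $K-\frac1n\sum_i\dim W_i+\frac1m\sum_j\dim V_j$, which proves \eqref{eq:sub}.
\end{IEEEproof}

\medskip
\subsubsection{Proof for Bound (ii)}
Fix $a$, and write $m=m_a$ and $n=n_a$. Let $G^a_{ij}$ be the $a$-th diagonal block of $G_{ij}$, and set
\[
U_j=X_j^a,\qquad T_i=\sum_{j\ne i}G^a_{ij}U_j,\qquad
g(\cdot)=h(\,\cdot\,|X_1^{>a},\dots,X_K^{>a}).
\]
Each $X_j^{>a}$ involves a single source, so $g$ also satisfies (E1)--(E3). By (E3), $x_{ja}=g(U_j)$. By (E2) and triangularity, $y_{ia}\ge g(S_i^a)=g(T_i)$. It is therefore enough to show that
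\begin{equation}\label{eq:lift}
\frac1m\sum_jg(U_j)\le\frac1n\sum_ig(T_i)+1 .
\end{equation}

Let $S$ be a signal, and let $V$ be a subspace of the space in which $S$ takes values. Write $S/V$ for the projection of $S$ onto $V^\perp$, and define
\[
\varphi_S(t)=\inf_V\big[g(S/V)+t\dim V\big],\qquad0\le t\le1 .
\]
Clearly $\varphi_S(0)=0$. Also $\varphi_S(1)=g(S)$, because $g(S)\le g(S/V)+\dim V$ with equality for $V=\{0\}$. Grouping subspaces by dimension shows that $\varphi_S$ is the minimum of finitely many affine functions with distinct slopes. In particular, $g(S)=\int_0^1\varphi_S'(t)\,dt$.

Fix $t\in(0,1)$ at which all the functions $\varphi_{U_j}$ and $\varphi_{T_i}$ are differentiable. In each of them exactly one affine function attains the minimum at $t$. So there is $\gamma>0$ such that, in each of these $2K$ infima, every subspace that comes within $2\gamma$ of the infimum has dimension $\varphi'(t)$. Choose $V_j$ and $W_i$ within $\gamma$ of the infima for $U_j$ and $T_i$. We claim that
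\begin{equation}\label{eq:incl}
G^a_{ij}V_j\subseteq W_i\qquad(i\ne j).
\end{equation}

Fix $i\ne j$, and let $O$ be the list of all $U_{j'}$ with $j'\ne j$. Put
\[
V'=\{v\in V_j:G^a_{ij}v\in W_i\},\qquad W'=W_i+G^a_{ij}V_j .
\]
Then $\dim V_j-\dim V'=\dim W'-\dim W_i$. Call this number $\Delta$. We have
\begin{align*}
g(T_i/W_i)-g(T_i/W')&=g(T_i/W_i\mid T_i/W')\\
&\stackrel{\text{(a)}}{\ge}g(T_i/W_i\mid U_j/V_j,\,O)\\
&\stackrel{\text{(b)}}{=}g(U_j/V'\mid U_j/V_j,\,O)\\
&\stackrel{\text{(c)}}{=}g(U_j/V')-g(U_j/V_j)\stackrel{\text{(d)}}{\ge}t\Delta-\gamma,
\end{align*}
where
\begin{enumerate}
\item[(a)] holds by (E2), since $T_i/W'$ is a linear function of $(U_j/V_j,O)$;
\item[(b)] holds by (E1), since the lists $(T_i/W_i,U_j/V_j,O)$ and $(U_j/V',U_j/V_j,O)$ both vanish exactly when $O=0$ and $U_j\in V'$, and so are linear functions of each other;
\item[(c)] holds by (E3) and $V'\subseteq V_j$;
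\item[(d)] holds by the choice of $V_j$.
\end{enumerate}
It follows that $g(T_i/W')+t\dim W'\le\varphi_{T_i}(t)+2\gamma$. Hence $\dim W'=\dim W_i$, which proves \eqref{eq:incl}.

The $a$-th diagonal blocks of the kernel are semistable, so Lemma~\ref{lem:sub} gives
\[
\frac1m\sum_j\varphi'_{U_j}(t)\le\frac1n\sum_i\varphi'_{T_i}(t)+1
\]
for all but finitely many $t$. Integration over $[0,1]$ yields \eqref{eq:lift}. This completes the proofs of Lemma~\ref{lem:main} and Theorem~\ref{thm:K}.

\section{Two-Hop IC with Multiple-Antenna Nodes}\label{sec:mimo}

\subsection{A Normal Form for the Network}

Let $K=2$, and assume that the eight channel matrices are invertible. Define
\[
R=H_{12}H_{22}^{-1}H_{21}H_{11}^{-1},\qquad T=F_{22}^{-1}F_{21}F_{11}^{-1}F_{12}.
\]
We prove Theorem~\ref{thm:mimo} under the following condition on their complex eigenvalues $\rho_1,\dots,\rho_M$ and $\tau_1,\dots,\tau_M$:
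\begin{itemize}
\item[] (C) The $2M+1$ numbers $1,\rho_1,\dots,\rho_M,\tau_1,\dots,\tau_M$ are distinct.
\end{itemize}
This holds for almost all gains, since $(H_{21},F_{21})\mapsto(R,T)$ is a linear bijection when the other six matrices are fixed.

Put $N=M\ell$, $A=H_{11}A_1F_{12}$, and $B=H_{12}A_2F_{22}$. Multiply the links leaving source 1 on the right by $F_{11}^{-1}F_{12}$, and the links entering destination 2 on the left by $H_{12}H_{22}^{-1}$. These changes of coordinates do not affect the DoF, and \eqref{eq:G} becomes
\[
G_{11}=A+BT,\quad G_{12}=A+B,\quad G_{21}=RA+BT,\quad G_{22}=RA+B .
\]
Here $R$ and $T$ act on each slot. As $N\times N$ matrices, they are diagonalizable over $\C$, and each of their eigenvalues has multiplicity $\ell$.

The Sylvester operator $\mathcal S(X)=XT-RX$ has eigenvalues $\tau_b-\rho_a$, so it is invertible by (C). Direct expansion gives
\begin{align}
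\mathcal S(B)&=G_{21}-RG_{12},\label{eq:SB}\\
\mathcal S(G_{11})&=(I-R)G_{12}T+G_{21}(T-I),\label{eq:S1}\\
\mathcal S(G_{22})&=(I-R)G_{21}+RG_{12}(T-I).\label{eq:S2}
\end{align}
By \eqref{eq:SB}, the relays can realize any prescribed pair $(G_{12},G_{21})$: solve for $B$ and set $A=G_{12}-B$. The direct links are then determined by \eqref{eq:S1} and \eqref{eq:S2}.

\subsection{Achievability Proof of Theorem~\ref{thm:mimo}}

Choose integers $e_1,e_2\in\{0,\dots,M\}$, not both zero, and let
\[
\ell=2(e_1+e_2)-1 .
\]
We show that user $i$ can deliver $N-e_i$ symbols per block. The relays create the interference links
\begin{equation}\label{eq:design}
G_{12}=L_1C_1+D_2Q_2,\qquad G_{21}=L_2C_2+D_1Q_1,
\end{equation}
where $L_i,D_i\in\R^{N\times e_i}$ and $C_i,Q_i\in\R^{e_i\times N}$. In each link, the destination will discard the first term and the source will avoid the second. The following lemma, proved in Appendix~\ref{app:cauchy}, shows that the direct links survive.

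\begin{Lemma}\label{lem:cauchy}
Under (C), the eight matrices in \eqref{eq:design} can be chosen so that
\[
\Gamma_i=\begin{bmatrix}G_{ii}&L_i\\Q_i&0\end{bmatrix}
\]
is invertible for both $i=1$ and $i=2$.
\end{Lemma}

Source $j$ sends a vector $X_j$ in the null space of $Q_j$, which has dimension $N-e_j$. For $\{i,j\}=\{1,2\}$, the noiseless output at destination $i$ then satisfies
\[
\begin{bmatrix}Y_i\\0\end{bmatrix}=\Gamma_i\begin{bmatrix}X_i\\C_iX_j\end{bmatrix}.
\]
By applying $\Gamma_i^{-1}$, destination $i$ obtains $X_i$ plus Gaussian noise whose covariance does not depend on $P$. With an outer code, the pair $(M-e_1/\ell,\,M-e_2/\ell)$ is achievable.

The choices $(e_1,e_2)=(M,M)$, $(M,0)$, and $(0,M)$ give
\[
\Big(M-\tfrac{M}{4M-1},\,M-\tfrac{M}{4M-1}\Big),\qquad
\Big(M-\tfrac{M}{2M-1},\,M\Big),\qquad
\Big(M,\,M-\tfrac{M}{2M-1}\Big).
\]
These are the maximal vertices of the region in Theorem~\ref{thm:mimo}. The rest of the region follows by time sharing and by lowering the rates.

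\begin{Remark}
The choice $(e_1,e_2)=(1,0)$ gives the $2M-1$ sum-DoF of~\cite{Gou}, and the choice $(1,1)$ gives the $2M-2/3$ of~\cite{IFA}.
\end{Remark}

\subsection{Converse Proof of Theorem~\ref{thm:mimo}}

Take a kernel and an entropy function from Lemma~\ref{lem:entropy}, in the coordinates above. Let
\[
r_{ij}=\rank G_{ij},\qquad s_1=h(G_{12}X_2),\qquad s_2=h(G_{21}X_1),\qquad\eta_i=N-\delta_i .
\]

\begin{Lemma}\label{lem:mimo}
For $\{i,j\}=\{1,2\}$,
\begin{align*}
\delta_1&\le Mr_{12}+(M-1)r_{21}+s_2-s_1, \tag*{Bound (I)}\\
r_{ij}&\le\eta_j+s_i, \tag*{Bound (II)}\\
s_i&\le\eta_i. \tag*{Bound (III)}
\end{align*}
\end{Lemma}

Substituting Bound (II) and then Bound (III) into Bound (I) gives
\[
\delta_1\le M\eta_2+(M-1)\eta_1+(M-1)s_1+Ms_2\le(2M-2)\eta_1+2M\eta_2 .
\]
Equivalently, $(2M-1)\delta_1+2M\delta_2\le2M(2M-1)\ell$. By Lemma~\ref{lem:entropy}, this yields the first inequality in \eqref{eq:region}. The second follows by exchanging the users and using \eqref{eq:S2} in place of \eqref{eq:S1} below. Finally, $\delta_i\le N$ gives $d_i\le M$.

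\medskip
\subsubsection{Proof for Bound (I)}
The inverse of $\mathcal S$ is a real polynomial in $\mathcal S$. Moreover, $R$ and $T$ each satisfy a real monic polynomial of degree $M$, whatever the block length. So \eqref{eq:S1} implies that
\[
G_{11}=\sum_{a,b=0}^{M-1}\big(\alpha_{ab}R^aG_{12}T^b+\beta_{ab}R^aG_{21}T^b\big)
\]
for some real numbers $\alpha_{ab}$ and $\beta_{ab}$. Let $W$ be the sum of the column spaces of $R^aG_{12}$ for $0\le a<M$. Then $\dim W\le Mr_{12}$, and $Y_1/W$ is a linear function of the signals $G_{21}T^bX_1$ for $0\le b<M$. The signal with $b=0$ has entropy $s_2$, and each of the others has entropy at most $r_{21}$. Hence
\[
h(Y_1)\le\dim W+h(Y_1/W)\le Mr_{12}+s_2+(M-1)r_{21}.
\]
The bound follows because $\delta_1=h(Y_1)-s_1$.

\medskip
\subsubsection{Proof for Bounds (II) and (III)}
Since $Y_j$ is a linear function of $(X_j,S_j)$, we have $\delta_j\le h(X_j)$. The vector $X_j$ is determined by $G_{ij}X_j$ together with $N-r_{ij}$ further linear forms. So $\delta_j\le s_i+N-r_{ij}$, which is Bound (II). Bound (III) is a restatement of $h(Y_i)\le N$.

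\section{Complex Channel Gains}\label{sec:complex}

\subsection{Proof of Corollary~\ref{cor:complex}}

As in~\cite{IFA}, separate the real and imaginary parts. This gives a real network with $2M$ antennas per node, in which each DoF is doubled. The eigenvalues of its matrices $R$ and $T$ are those of the complex matrices together with their conjugates. For almost all complex gains, these $4M$ numbers are distinct and non-real, so (C) holds. Section~\ref{sec:mimo} then shows that $(2d_1,2d_2)$ ranges over the region of Theorem~\ref{thm:mimo} for $2M$ antennas, as claimed.

\subsection{Proof of Theorem~\ref{thm:Kcomplex}}

For almost all gains, the $4K^2$ numbers $f_{kj},\bar f_{kj},h_{ik},\bar h_{ik}$ are algebraically independent over $\mathbb Q$. For complex-linear relays, Section~\ref{sec:Kconv} applies with all signals, subspaces, and dimensions taken over $\C$, and with entropies normalized by $\log_2P$. Step~1 is then unnecessary, and the bound is again $(K+1)/2$.

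For general relays, work in the real network with two antennas per node, so that $\sum_am_a=\sum_an_a=2\ell$. Carry out the proof of Lemma~\ref{lem:HN} using only complex subspaces and complex-linear changes of coordinates. The gains preserve such subspaces, so the links $G_{ij}$ are block triangular and Bound (i) holds. Each diagonal tuple with $m_an_a>0$ satisfies \eqref{eq:ss} for invariant pairs of complex subspaces.

We now repeat the proof of Lemma~\ref{lem:sub} for such a tuple and for arbitrary real subspaces $V_j$ and $W_i$. After complexification, use the two groups of coordinates $(z,\bar z)$, in which a gain $f$ acts as $\mathrm{diag}(fI,\bar fI)$. The argument of Step~1 gives \eqref{eq:ss} for all invariant pairs that are direct sums over these groups. In Step~2, move both $(f,h)$ and $(\bar f,\bar h)$ towards $(f^\circ,h^\circ)$. In Step~3, use the block diagonal scalings of Proposition~\ref{prop:scale}, which commute with the gains.

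In the limit the gains act as scalars and $\tr\Omega=1$, so \eqref{eq:trace} holds. The matrix $\Omega$ is positive semidefinite, and its two diagonal blocks equal $I/m$. Hence $\Omega\preceq2I/m$, and
\[
\tr(\Pi'_j\Omega)=1-\tr\big((I-\Pi'_j)\Omega\big)\ge\frac{2\dim V_j}{m}-1 .
\]
Similarly, $\tr(\Pi_i\Omega')\ge1-2\dim W_i/n$. So \eqref{eq:trace} gives \eqref{eq:sub} with the constant $1$ replaced by $(K+1)/2$. Bound (ii) follows with the same constant, by the same proof. The computation \eqref{eq:final} now gives $\sum_i\delta_i\le(3K+1)\ell/2$. Converting from real to complex DoF, we obtain $\mathcal D\le(3K+1)/4$.

\section{Conclusion}\label{sec:conc}

For almost all real gains, linear relays in a $K\times K\times K$ network improve on the single-hop value $K/2$ by at most one half. Non-linear relaying is therefore necessary for almost all of the gain found in~\cite{SA}. For two users, we determined the linear DoF region for every number of antennas, with real or complex gains.

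Several questions remain. For $K\ge4$, we have not located $\mathcal D$ within the interval $[K/2,(K+1)/2]$. For complex gains and relays that are only real-linear, we do not know whether $(3K+1)/4$ can be lowered to $K/2+O(1)$. If the sources and destinations are also confined to linear beamforming, our upper bounds still apply but the lower bound $K/2$ does not, and we have not determined the order of growth. Finally, as in~\cite{IFA}, the block length and the set of relay coefficients are not allowed to vary with $P$.

\appendices

\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

By Definition~\ref{def:dof}, there is a sequence of codes, indexed by $\nu$ and all $\ell_0$-linear on the same set $\mathcal U$, with the following properties. The powers $P_\nu$ and the numbers of blocks $n_\nu$ tend to infinity, the error probabilities tend to zero, and the normalized rates tend to $(d_i)$. Reveal the relay noises to the destinations, which subtract them. The blocks are then independent Gaussian channels, each determined by its kernel.

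There are finitely many possible kernels, say $J$. Pass to a subsequence along which their relative frequencies converge to $\pi_1,\dots,\pi_J$. Choose an integer $q$ with $q/(q+J)\ge1-\epsilon$. Form one block diagonal kernel containing $\lfloor q\pi_\lambda\rfloor+1$ copies of the $\lambda$-th kernel, for each $\lambda$. Its block length satisfies $\ell\le\ell_0(q+J)$.

For large $\nu$, a total of $n=\lceil n_\nu/q\rceil$ uses of the new kernel contain at least as many copies of each old kernel as the code uses. Reorder the blocks and pad the inputs with zeros. This gives a code for $n$ uses of the channel with outputs $Y_i+Z_i$, with power $O(P_\nu)$ per use. The number of bits per use for user $i$, divided by $\frac12\log_2P_\nu$, tends to $\ell_0qd_i\ge(1-\epsilon)\ell d_i$.

For a signal $S$, let $S^n$ be the sequence of its values in the $n$ uses, and let $\lfloor S^n\rfloor$ be the entrywise integer part. With $\mathsf H$ denoting Shannon entropy, define
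\[
h(S)=\lim_\nu\frac{\mathsf H(\lfloor S^n\rfloor)}{\frac n2\log_2P_\nu},
\]
where the limit is taken along one fixed free ultrafilter. An integer random variable with second moment $\sigma^2$ has entropy at most $\frac12\log_2(2\pi e(\sigma^2+\frac1{12}))$. By Jensen's inequality, the ratio is therefore bounded, and $h(S)$ is at most the number of components of $S$.

If $S$ is a linear function of $T$, then given $\lfloor T\rfloor$, the vector $\lfloor S\rfloor$ takes a bounded number of values in each use. Thus $\mathsf H(\lfloor S^n\rfloor\mid\lfloor T^n\rfloor)=O(n)$ uniformly in $P_\nu$, and $h(S)\le h(T)$. Every signal $S$ is a linear function of $\rank S$ of its components, so (E1) follows. Properties (E2) and (E3) hold before the limit is taken.

Let $\mathsf W_i$ be the $i$-th message. Then
\begin{align*}
I(\mathsf W_i;Y_i^n+Z_i^n)&\le I(\mathsf W_i;\lfloor Y_i^n\rfloor)+I\big(\mathsf W_i;Y_i^n-\lfloor Y_i^n\rfloor+Z_i^n\,\big|\,\lfloor Y_i^n\rfloor\big)\\
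&\stackrel{\text{(a)}}{\le}\mathsf H(\lfloor Y_i^n\rfloor)-\mathsf H(\lfloor Y_i^n\rfloor\mid\mathsf W_i)+O(n)\\
&\stackrel{\text{(b)}}{\le}\mathsf H(\lfloor Y_i^n\rfloor)-\mathsf H(\lfloor S_i^n\rfloor)+O(n).
\end{align*}
Step (a) holds because an input in $[0,1)$ conveys at most half a bit through unit Gaussian noise. For (b), note that $S_i^n$ is independent of $\mathsf W_i$, and that $(\mathsf W_i,\lfloor Y_i^n\rfloor)$ leaves at most two values for each entry of $\lfloor S_i^n\rfloor$. Fano's inequality now gives $(1-\epsilon)\ell d_i\le h(Y_i)-h(S_i)$.

\section{Proof of Lemma~\ref{lem:HN}}\label{app:HN}

Among all invariant pairs $(V,W)\ne(\{0\},\{0\})$, choose one that maximizes $\dim V/(\dim V+\dim W)$. This ratio takes finitely many values, so the maximum exists. Let the first input and output coordinates span $V$ and $W$. This defines the first diagonal block. No invariant pair inside $(V,W)$ has a larger ratio, which is exactly \eqref{eq:ss} when $m_1n_1>0$.

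Repeat the construction for the maps induced on the quotients by $V$ and $W$, until both spaces are exhausted. Suppose that $\theta_{a+1}>\theta_a$ for some $a$. Then blocks $a$ and $a+1$ together would have formed, at stage $a$, an invariant pair with ratio larger than $\theta_a$. This contradicts the choice made at that stage.

\section{Proof of Proposition~\ref{prop:had}}\label{app:had}

The set of orders for which such a pair exists is closed under multiplication, as one sees by taking Kronecker products.

Suppose that all entries of a complex Hadamard matrix are $q$-th roots of unity, with $q$ odd. Squaring these roots extends to an automorphism of the $q$-th cyclotomic field, and this automorphism commutes with complex conjugation. So the entrywise square is again complex Hadamard, and the matrix can be paired with itself. The Fourier matrix thus settles every odd order. Butson~\cite{Butson} proved that, for every prime $p$, there is a complex Hadamard matrix of order $2p$ whose entries are $p$-th roots of unity. This settles the orders $2p$ with $p$ an odd prime.

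For order $2^a$ with $a\ge2$, index the rows and columns by the field $\mathbb F_{2^a}$, and let $\mathrm{Tr}$ be its trace to $\mathbb F_2$. For $\xi\ne0$, the matrix $\big((-1)^{\mathrm{Tr}(\xi xy)}\big)_{x,y}$ is Hadamard. Choose $\xi\notin\{0,1\}$. The entrywise product of the matrices for $1$ and $\xi$ is the matrix for $1+\xi\ne0$.

Every $K\ne2$ is an odd number times $1$, $2p$, or $2^a$ with $p$ and $a$ as above, so the proposition follows.

\section{Proof of Lemma~\ref{lem:cauchy}}\label{app:cauchy}

Each $\det\Gamma_i$ is a real polynomial in the entries of the eight matrices. It suffices to find, separately for each $i$, one complex point at which it does not vanish. The product of the two polynomials is then non-zero, and so it is non-zero at some real point.

Substituting \eqref{eq:design} into \eqref{eq:S1} and \eqref{eq:S2} gives
\begin{align*}
\mathcal S(G_{11})&=(I-R)L_1\cdot C_1T+(I-R)D_2\cdot Q_2T+L_2\cdot C_2(T-I)+D_1\cdot Q_1(T-I),\\
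\mathcal S(G_{22})&=(I-R)L_2\cdot C_2+(I-R)D_1\cdot Q_1+RL_1\cdot C_1(T-I)+RD_2\cdot Q_2(T-I).
\end{align*}
Fix $i$ and write $e=e_i$. In the relevant line, each of the eight matrices occurs once. Moreover, $R$, $T$, $I-R$, and $T-I$ are invertible. Since $2(e_1+e_2)=\ell+1$, we can therefore write
\begin{equation}\label{eq:disp}
G_{ii}T-RG_{ii}=\sum_{s=1}^{\ell+1}u_sv_s^{\mathsf T},
\end{equation}
where the vectors $u_s,v_s\in\C^N$ can be chosen freely. There are disjoint sets $\mathcal I,\mathcal J\subset\{1,\dots,\ell+1\}$, each of size $e$, such that
\begin{itemize}
\item the columns of $L_i$ are $(I-R)^{-1}u_s$ for $s\in\mathcal I$;
\item the rows of $Q_i$ are $v_s^{\mathsf T}(T-I)^{-1}$ for $s\in\mathcal J$.
\end{itemize}

Diagonalize $R$ on the output space and $T$ on the input space. Then $G_{ii}$ has $\ell$ rows for each eigenvalue $\rho_a$, and $\ell$ columns for each eigenvalue $\tau_b$. Give the rows of $\rho_a$ distinct labels from $\{1,\dots,\ell+1\}$. The one omitted label is the $a$-th element of $\mathcal J$ if $a\le e$, and is $1$ otherwise. Label the columns of $\tau_b$ in the same way, omitting the $b$-th element of $\mathcal I$ if $b\le e$, and $1$ otherwise. The last $e$ columns and the last $e$ rows of $\Gamma_i$ carry their own labels from $\mathcal I$ and $\mathcal J$. Each label $s\ne1$ now appears on exactly $M$ rows and $M$ columns of $\Gamma_i$. The label $1$ appears on exactly $e$ rows and $e$ columns.

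Let $u_s$ and $v_s$ be the indicator vectors of the rows and of the columns of $G_{ii}$ with label $s$. By \eqref{eq:disp}, an entry of $\Gamma_i$ is zero when its row and column labels differ. When the labels agree, the entry is
\[
\frac1{\tau_b-\rho_a}\ \text{ in }G_{ii},\qquad
\frac1{1-\rho_a}\ \text{ in }L_i,\qquad
\frac1{\tau_b-1}\ \text{ in }Q_i .
\]
The labels never agree in the zero corner of $\Gamma_i$, because $\mathcal I\cap\mathcal J=\emptyset$.

After sorting by label, $\Gamma_i$ is thus block diagonal, and each block is a square Cauchy matrix with entries $1/(y-x)$. The row nodes $x$ are distinct elements of $\{\rho_1,\dots,\rho_M,1\}$. The column nodes $y$ are distinct elements of $\{\tau_1,\dots,\tau_M,1\}$. No block has $1$ as both a row node and a column node. By (C), all nodes of a block are distinct, so Cauchy's determinant formula shows that the block is invertible. Hence $\det\Gamma_i\ne0$.

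\end{document}
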